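# Global Weak and Strong Solutions to the 3D Vlasov–Poisson System with Electromagnetic Transport Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global well-posedness of the three-dimensional Vlasov–Poisson system in external electric and magnetic fields that are white in time. The result holds on the torus and the whole space, for large data and both signs of the interaction. We also show that every bounded weak solution with bounded kinetic energy satisfies the energy identity and propagates each initially finite velocity moment of order $k\ge2$. To our knowledge this is new even without noise.

**Contents.** Introduction · 1 Preliminaries · 2 Martingale Weak Solutions · 3 Weak Solutions · 4 Strong Solutions · 5 Applications · 6 Appendix · References

## Introduction

The Vlasov–Poisson system is the basic kinetic model of a collisionless plasma and of a self-gravitating gas. In three dimensions, weak solutions of finite energy go back to Arsen'ev [3]. Global classical solutions were obtained by Pfaffelmoser [17], Schaeffer [19] and Lions and Perthame [13] on $\mathbb R^3$, and by Batt and Rein [4] on the torus. Each of these proofs of global regularity rests on a control of large velocities.

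Turbulent fluctuations in a plasma are often modelled by random external fields. When these are white in time, they act as a transport noise in the velocity variable. This gives the equation

$$df+\big(v\cdot\nabla_xf+(E+\sigma_0)\cdot\nabla_vf\big)\,dt+\sum_{i\ge1}\sigma_i\cdot\nabla_vf\circ dW^i=0,\tag{1}$$

$$\sigma_i=e_i+v\times B_i,\qquad E=K*\rho,\qquad\rho=\int f\,dv,$$

for $(x,v)\in\mathbb D\times\mathbb R^3$. Here $\mathbb D$ is $\mathbb R^3$ or $\mathbb T^3$, and $K$ is the Coulomb or Newton kernel. Bedrossian and Papathanasiou [5] constructed local strong solutions for the periodic system in random fields. We settle the global problem in three dimensions, for three types of solution.

- **Martingale Weak Solutions** are probabilistically and analytically weak. They exist for bounded data of finite energy (Theorem 2.3). *Every* such solution propagates velocity moments and satisfies the energy identity (Theorem 2.4).
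- **Weak Solutions** live on the given probability space. For data with sufficient velocity decay they exist and are unique in the whole finite energy class (Theorem 3.3).
- **Strong Solutions** have weighted Sobolev regularity, which persists for all time (Theorem 4.3).

The closest results known to us are the following.

- With noise, the theory of [5] is local in time.
- Without external fields, Pallard [16] constructed solutions propagating moments of order $k>2$ on $\mathbb R^3$ and $k>14/3$ on $\mathbb T^3$. Chen and Chen [7] lowered the periodic threshold to $k>3$. We remove that threshold, and we obtain conservation of energy with no moment beyond the second.
- Rege [18] propagated moments in a spatially uniform magnetic field. Ben-Porat, Gagnebin, Iacobelli and Junné [6] allowed space-dependent fields in two dimensions, and for a screened interaction in three. We allow the Coulomb interaction and any bounded deterministic magnetic field.

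Our construction follows the strategy of Goodair [11], which develops an idea of Glatt-Holtz and Ziane [10]. Strong norms are estimated only for an approximating system, up to the first hitting times of a much weaker quantity. The approximations are shown to be Cauchy up to the same times. Global regularity then depends on the weak quantity alone. Here that quantity is the largest factor by which a particle's speed has changed. We show directly that its hitting times exhaust the time interval, so the abstract convergence result of [11] is not needed.

The plan of the paper is as follows.

- Section 1 fixes notation and removes the noise from the characteristics by a change of variables of Doss–Sussmann type.
- Section 2 treats martingale weak solutions. As in [1], a weak solution is studied through a measure on trajectories.
- Section 3 proves the Cauchy property and uniqueness. The stability estimate is of the log-Lipschitz kind used in [14, 15].
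- Section 4 proves the higher estimates.
- Section 5 states the consequences for the deterministic system and for smooth data.
- Section 6 contains the main new estimate, Proposition 6.1. It uses the splitting into close and distant encounters from [16, 17, 19]. We add two devices. Particles are sorted by the total impulse they receive, and the effect of fast particles on slow ones is bounded by reversing their roles.

We do not treat Fokker–Planck collisions, or uniqueness for data of merely finite energy. For non-uniform magnetic fields, our uniqueness and regularity results require bounded velocity support.

## 1 Preliminaries

### 1.1 Elementary Notation

Fix an arbitrary $T>0$. On $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, $|x|$ is the distance to the origin. We write $z=(x,v)$, $\langle v\rangle=(1+|v|^2)^{1/2}$, $(f,\varphi)=\int f\varphi\,dz$ and $M_k(f)=\int|v|^kf\,dz$. The function $\chi$ is a smooth, radially nonincreasing cut-off, equal to $1$ on the unit ball and supported in the ball of radius $2$.

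Let $G$ be the Green function of $-\Delta$, with neutralising background on $\mathbb T^3$. Let $K=-\varsigma\nabla G$, where $\varsigma=\pm1$. We denote by $G_n,K_n$ their convolutions with an even mollifier at scale $1/n$. Uniformly in $n$, we have $|G_n|\le C|x|^{-1}$ and $|K_n|\le C|x|^{-2}$.

Set $\mathcal E[\rho]=|\cdot|^{-2}*\rho$ and $\Phi(r)=r\log(e+1/r)$. The function $\Phi$ is increasing and concave. We use the following standard inequalities, in which $q>3$:

$$\|\rho\|_{(k+3)/3}\le C\|f\|_\infty^{k/(k+3)}M_k(f)^{3/(k+3)},\tag{2}$$

$$\|\mathcal E[\rho]\|_{15/4}\le C\|\rho\|_{5/3},\qquad\|\mathcal E[\rho]\|_\infty\le C\|\rho\|_1^{1/3}\|\rho\|_\infty^{2/3},\qquad\|\mathcal E[\rho]\|_\infty\le C_q(\|\rho\|_1+\|\rho\|_q),\tag{3}$$

$$\int|K(x-y)-K(x'-y)|\rho(y)\,dy\le C(\|\rho\|_1+\|\rho\|_\infty)\Phi(|x-x'|).\tag{4}$$

### 1.2 Stochastic Framework

A stochastic basis is a filtered probability space satisfying the usual conditions and carrying independent Brownian motions $W=(W^i)_{i\ge1}$.

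Write $\mathbf e=(e_i)_{i\ge1}$ and $\mathbf B=(B_i)_{i\ge1}$ for the noise fields, which depend only on $x$. We assume throughout that, for some constant $\bar{\mathbf B}\in\ell^2$,

$$\mathbf e,\ \mathbf B-\bar{\mathbf B}\in H^j(\mathbb D;\ell^2)\quad\text{for every }j.$$

On the torus this just means smoothness. The deterministic fields $e_0,B_0$ are bounded Borel functions of $(t,x)$.

For fixed $x$, the solution of the linear equation

$$d\psi_t=\sum_{i\ge1}\sigma_i(x,\psi_t)\circ dW^i_t,\qquad\psi_0=u,$$

has the form $\psi_t(x,u)=O_t(x)u+b_t(x)$. Since $u\mapsto u\times B_i$ is antisymmetric, $O_t(x)$ is a rotation.

**Lemma 1.1.** *Almost surely, $O,b\in C^{1/3}([0,T];C_b^j(\mathbb D))$ for every $j$.*

*Proof.* Let $\bar O$ be the rotation generated by $\bar{\mathbf B}$, and put $\xi=(O-\bar O,b)$. This field is smooth in $x$ [12]. Each $\partial^\alpha\xi$ solves a linear equation with bounded coefficients, forced by lower derivatives of $\xi$ and by derivatives of $(\mathbf e,\mathbf B-\bar{\mathbf B})$. The Burkholder–Davis–Gundy (BDG) and Grönwall inequalities give, by induction on $|\alpha|$ and for $p\ge2$,

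$$\mathbb E|\partial^\alpha\xi_t(x)-\partial^\alpha\xi_s(x)|^p\le C|t-s|^{p/2}\sum_{|\beta|\le|\alpha|}|\partial^\beta(\mathbf e,\mathbf B-\bar{\mathbf B})(x)|_{\ell^2}^p.$$

Integrate in $x$, apply Kolmogorov's criterion in $W^{j+1,p}$ with $p$ large, and use the Sobolev embedding. Kolmogorov's criterion also applies to $\bar O$. ∎

### 1.3 Lagrangian Framework

Given a field $E$, consider the ordinary differential equation

$$\dot X=V,\qquad\dot U=O_t(X)^{\mathsf T}\big[E_t(X)+\sigma_0(t,X,V)-(V\cdot\nabla_x)\psi_t(X,U)\big],\qquad V:=\psi_t(X,U).\tag{5}$$

Its vector field $\mathbf w$ is the pull-back of $(v,E+\sigma_0)$ under the volume-preserving map $(x,u)\mapsto(x,\psi_t(x,u))$. Hence $\mathbf w$ is divergence-free. For adapted solutions, the Itô–Wentzell formula [12] shows that $Z=(X,V)$ solves

$$dX=V\,dt,\qquad dV=\Big(E(X)+\sigma_0+\tfrac12\sum_{i\ge1}\sigma_i\times B_i\Big)dt+\sum_{i\ge1}\sigma_i\,dW^i.\tag{6}$$

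**Lemma 1.2.** *There is a finite random constant $C_*$, depending only on $O$, $b$, $T$ and the supremum norms of $e_0,B_0$, with the following property. For every solution of (5) and all $s,t\in[0,T]$, let $I$ be the interval with endpoints $s,t$ and put $\mathcal V_I=\sup_I\langle V\rangle$. Then*

$$\langle V_t\rangle\le C_*\Big(\langle V_s\rangle+\int_I|E_r(X_r)|\,dr\Big),\tag{7}$$

$$|V_t-V_s|\le\int_I|E_r(X_r)|\,dr+C_*\big(\mathcal V_I|I|^{1/3}+\mathcal V_I^2|I|\big).\tag{8}$$

*Proof.* The quantities $\langle U\rangle$ and $\langle V\rangle$ are comparable. Since $O$ is orthogonal, $OU\cdot(V\cdot\nabla O)U=0$. Also $OU\cdot(V\times B_0)=OU\cdot(b\times B_0)$. Therefore

$$\Big|\frac d{dt}\langle U\rangle\Big|\le|E|+C\langle U\rangle,\qquad|\dot U|\le|E|+C\langle U\rangle^2.$$

The first inequality gives (7). For (8), write

$$V_t-V_s=O_t(X_t)(U_t-U_s)+\psi_t(X_t,U_s)-\psi_s(X_s,U_s),$$

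and use the second inequality together with Lemma 1.1. ∎

## 2 Martingale Weak Solutions

### 2.1 Assumption Set 1

**Assumption 2.1.** The fields are as in Subsection 1.2. The datum $f_0$ is deterministic, nonnegative and bounded, with $\|f_0\|_1=1$ and $M_2(f_0)<\infty$.

Unit mass is only a normalisation.

### 2.2 Definitions and Main Results

**Definition 2.2.** A *martingale weak solution* of (1) consists of a stochastic basis and an adapted process $f\ge0$ with the following properties, almost surely. The path is weak-* continuous in $L^\infty$, and

$$\sup_{t\le T}\big(\|f_t\|_1+\|f_t\|_\infty+M_2(f_t)\big)<\infty.$$

For all $\varphi\in C_c^\infty$ and $t\le T$, with $L_i=\sigma_i\cdot\nabla_v$,

$$(f_t,\varphi)=(f_0,\varphi)+\int_0^t\Big(f,\ v\cdot\nabla_x\varphi+E\cdot\nabla_v\varphi+L_0\varphi+\tfrac12\sum_{i\ge1}L_i^2\varphi\Big)ds+\sum_{i\ge1}\int_0^t(f,L_i\varphi)\,dW^i.\tag{9}$$

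The energy is

$$\mathcal H(f)=\tfrac12M_2(f)+\tfrac\varsigma2\iint G(x-y)\rho(x)\rho(y)\,dx\,dy.$$

**Theorem 2.3.** *Under Assumption Set 1, a martingale weak solution exists.*

**Theorem 2.4.** *Under Assumption Set 1, every martingale weak solution has the following properties almost surely.*

1. *If $k\ge2$ and $M_k(f_0)<\infty$, then $\sup_{t\le T}M_k(f_t)<\infty$.*
2. *For all $t\le T$,*

$$\mathcal H(f_t)=\mathcal H(f_0)+\int_0^t\Big(f,\ v\cdot e_0+\tfrac12\sum_{i\ge1}\sigma_i\cdot e_i\Big)ds+\sum_{i\ge1}\int_0^t(f,v\cdot e_i)\,dW^i.\tag{10}$$

We prove Theorem 2.4 first.

### 2.3 Moments and the Energy Identity

**Lemma 2.5.** *Let $f$ be a martingale weak solution. Almost surely there is a probability measure $\mu$, carried by solutions of (5) with $E=K*\rho$, under which $(X_t,V_t)$ has density $f_t$ for every $t$.*

*Proof.* Put $g_t(x,u)=f_t(x,\psi_t(x,u))$. For $\phi\in C_c^\infty$, let

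$$\varphi_t(x,v)=\phi\big(x,O_t^{\mathsf T}(v-b_t)\big).$$

Then $d\varphi=\frac12\sum L_i^2\varphi\,dt-\sum L_i\varphi\,dW^i$.

Stop when the $C_b^4$ norm of $(O,b)$ reaches a given level. Then $\varphi$ is an $H^2$-valued semimartingale with fixed compact support. By (9), (2) and (3), $f$ is locally an $H^{-2}$-valued semimartingale. Apply the Itô product rule. Since the $L_i$ are antisymmetric, all noise and correction terms cancel, leaving

$$\frac d{dt}(g,\phi)=\big(f,\ v\cdot\nabla_x\varphi+(E+\sigma_0)\cdot\nabla_v\varphi\big)=(g,\mathbf w\cdot\nabla\phi).$$

Using countably many $\phi$, we see that almost surely $\partial_tg+\operatorname{div}(\mathbf wg)=0$.

Now $|\mathbf w|\le|E|+C\langle u\rangle^2$, and $\int\rho\,\mathcal E[\rho]$ is bounded in time by (2) and (3). Hence $\mathbf wg$ is integrable, and Lemma 6.2 applies. ∎

*Proof of Theorem 2.4.* Fix a sample point and the measure $\mu$. Since $|E|\le C\mathcal E[\rho]$, Lemma 1.2 verifies the hypotheses of Proposition 6.1. Thus

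$$Q=\langle V_0\rangle+\int_0^T\mathcal E[\rho_t](X_t)\,dt$$

belongs to $L^k(\mu)$ whenever $M_k(f_0)<\infty$. By (7), $\sup_t|V_t|\le CQ$. This proves the first claim. Taking $k=2$ also gives

$$\int_0^T\!\!\int\mathcal E[\rho]\,|v|f\,dz\,dt\le C\int Q^2d\mu<\infty.\tag{11}$$

Test (9) with $\frac12|v|^2\chi(v/L)\chi(x/L)$, omitting the last factor on the torus. The drift integrands are dominated by $C(\langle v\rangle^2+|E||v|)f$, and the noise integrands by $C\langle v\rangle^2f$. By (11) we may let $L\to\infty$. We obtain (10) with $\frac12M_2$ in place of $\mathcal H$ and with the extra term $\int_0^t\int E\cdot\mathbf j\,dx\,ds$, where $\mathbf j=\int vf\,dv$.

A cut-off in $v$ also gives $\partial_t\rho+\operatorname{div}\mathbf j=0$. Consequently

$$\frac d{dt}\,\frac\varsigma2\iint G_n(x-y)\rho(x)\rho(y)\,dx\,dy=-\int\mathbf j\cdot(K_n*\rho)\,dx.$$

Integrate in time and let $n\to\infty$. Dominated convergence applies on the right by (11), and on the left because $\rho\in L^{6/5}$. Adding the two identities proves (10). ∎

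### 2.4 The Approximating System

Let $f_0^n=\chi(v/n)f_0$. Replace $e_0,B_0$ by spatial mollifications at scale $1/n$. If they already satisfy Assumption 3.1 below, leave them unchanged. Solve (5) from every initial point $z$, with the field

$$E_t^n(x)=\int K_n\big(x-X_t^n(z)\big)f_0^n(z)\,dz.$$

This field is bounded a priori. By (7), $U$ stays bounded on the support of $f_0^n$. There the system is Lipschitz for the supremum norm in $z$, so Picard iteration gives a unique global adapted solution.

The maps $Z_t^n$ are smooth volume-preserving diffeomorphisms. By (6), $f_t^n=f_0^n\circ(Z_t^n)^{-1}$ satisfies (9) with the regularised fields.

**Proposition 2.6.** *We have $\sup_n\mathbb E\sup_tM_2(f_t^n)<\infty$. If $k\ge2$ and $M_k(f_0)<\infty$, then $\sup_tM_k(f^n_t)$ is bounded in probability, uniformly in $n$.*

*Proof.* The identity (10) holds for $f^n$ with $G_n$ in place of $G$. By the Hardy–Littlewood–Sobolev inequality, interpolation and (2), the potential energy has modulus at most

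$$C\|\rho^n\|_{6/5}^2\le CM_2(f^n)^{1/2}.$$

The drift in (10) and the $\ell^2$ norm of its noise coefficient are at most $C(1+M_2(f^n)^{1/2})$. Localisation, BDG and Young's inequality give the first claim.

For the second, apply Proposition 6.1 to $Z^n$ with $\mu=f_0^n\,dz$. Its constant $A$ is controlled by $C_*$, $\|f_0\|_\infty$ and $\sup_tM_2(f^n_t)$. ∎

### 2.5 Tightness and Existence

*Proof of Theorem 2.3.* The set

$$\mathcal B=\{h:\ 0\le h\le\|f_0\|_\infty,\ \|h\|_1\le1\}$$

is compact and metrisable in the weak-* topology. The fields $E^n_t$ are bounded in $L^1_{\rm loc}$ by deterministic constants. For fixed $\varphi$, the drift and noise coefficients of $(f^n,\varphi)$ are therefore uniformly bounded. Kolmogorov's criterion shows that the laws of $f^n$ are tight in $C([0,T];\mathcal B)$.

By the Skorokhod theorem, copies of a subsequence of $(f^n,W)$ converge almost surely on another probability space. The copies still satisfy the regularised (9), since this is a property of the joint law. The limiting noise is a Brownian motion for the augmented filtration of the limiting pair. The limit $f$ has bounded kinetic energy by lower semicontinuity.

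The kernel $K$ is the sum of a smooth compactly supported kernel, one that is small in $L^1$, and one that is small in $L^\infty$. Also $K_n-K\to0$ in $L^1+L^\infty$. Velocities above $L$ carry mass at most $L^{-2}M_2(f^n)$. It follows that $E^n\to K*\rho$ in $C([0,T];L^1_{\rm loc})$, in probability.

Every drift term in (9) is thus a pairing of a weak-* convergent sequence with one that converges in $L^1$. The stochastic integrals converge by Lemma 6.4. Hence $f$ satisfies (9). ∎

## 3 Weak Solutions

### 3.1 Assumption Set 2

**Assumption 3.1.** The fields $e_0,B_0$ belong to $L^\infty(0,T;C_b^j)$ for every $j$. For some $k>6$ and $m>3$, we have $M_k(f_0)<\infty$ and $f_0\le C\langle v\rangle^{-m}$. In addition, one of the following holds:

- **(a)** all $B_i$, $i\ge0$, are independent of $x$;
- **(b)** $f_0$ vanishes for large $|v|$.

The moment bounds the field $E$, and the pointwise decay bounds $\rho$. The last condition controls the Lipschitz constant of $v\times B_i$.

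### 3.2 Definitions and Results

Fix a stochastic basis.

**Definition 3.2.** A *weak solution* is a martingale weak solution on this basis. It is *unique* if any other weak solution with the same datum is indistinguishable from it.

**Theorem 3.3.** *Under Assumption Sets 1 and 2, there is a unique weak solution of (1). Almost surely, $\rho\in L^\infty([0,T]\times\mathbb D)$.*

To prove existence and uniqueness together, we use the index $n=\infty$ for a given weak solution, if there is one. We put $K_\infty=K$ and $f_0^\infty=f_0$.

### 3.3 The First Hitting Times

**Lemma 3.4.** *For every $n\le\infty$, equation (5) generates an adapted flow $Z^n$ of volume-preserving homeomorphisms, and $f^n_t=f_0^n\circ(Z^n_t)^{-1}$. Define*

$$\Theta_t^n=\sup_{s\le t}\sup_z\Big(\frac{\langle V_s^n(z)\rangle}{\langle v\rangle}+\frac{\langle v\rangle}{\langle V_s^n(z)\rangle}\Big),\qquad\tau_R^n=T\wedge\inf\{t:\Theta_t^n>R\},\qquad R>2.$$

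*Then*

$$\lim_{R\to\infty}\sup_{n\le\infty}\mathbb P(\tau_R^n<T)=0,\qquad\sup_{t\le\tau_R^n}\|\rho_t^n\|_\infty\le C_R.\tag{12}$$

*Proof.* By Proposition 2.6 and Theorem 2.4, $\sup_tM_k(f^n_t)$ is bounded in probability. Since $(k+3)/3>3$, (2) and (3) give the same for $\sup_t\|E^n_t\|_\infty$. By (7), used in both time directions, $\langle V_t\rangle$ and $\langle V_0\rangle$ are comparable along every solution of (5). The comparison constant is bounded in probability, uniformly in $n$.

We next construct the flow for $n=\infty$. Restrict the measure of Lemma 2.5 to paths with $2^j\le\langle V_0\rangle<2^{j+1}$. The resulting density in the variables $(x,u)$ is a bounded integrable solution of the continuity equation for $\mathbf w$. It is supported where $\langle u\rangle\le C2^j$.

By the Calderón–Zygmund inequality, $\mathbf w\in L^\infty_tW^{1,2}_{\rm loc}$. Lemma 6.3 therefore bounds this density by $C2^{-jm}$. Summing over $j$ gives

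$$\|\rho_t\|_\infty\le C\sum_{j\ge0}2^{j(3-m)}<\infty.$$

By (4), $\mathbf w$ is locally log-Lipschitz. So (5) is uniquely solvable, and its flow is adapted and volume-preserving. The measure $\mu$ must be the image of $f_0\,dz$ under this flow.

Finally, $\Theta^n$ is adapted, nondecreasing and left-continuous. Hence $\tau_R^n$ is a stopping time, and $\Theta^n\le R$ on $[0,\tau_R^n]$. On that interval $f^n_t\le CR^m\langle v\rangle^{-m}$. Both statements in (12) follow. ∎

### 3.4 The Cauchy Property

**Proposition 3.5.** *For each $R$, with positions lifted to $\mathbb R^3$ in the periodic case,*

$$\lim_{n\to\infty}\ \sup_{n<n'\le\infty}\mathbb E\int\sup_{t\le\tau_R^n\wedge\tau_R^{n'}}|Z_t^n(z)-Z_t^{n'}(z)|\,f_0^n(z)\,dz=0.$$

*Proof.* Put $\tau=\tau_R^n\wedge\tau_R^{n'}$, $\Delta=Z^n-Z^{n'}$ and

$$D(t)=\mathbb E\int\sup_{s\le t\wedge\tau}|\Delta_s|\,f_0^n\,dz.$$

This is finite because $|\Delta|\le C_R\langle v\rangle$ up to $\tau$.

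Apart from $E$, the coefficients of (6) are Lipschitz along these trajectories, with constant $C_R$. This is immediate in case (a). In case (b) it holds because the speeds are bounded by $C_R$. By BDG, the stochastic integral contributes at most

$$C_R\,\mathbb E\Big(\int_0^{t\wedge\tau}|\Delta|^2ds\Big)^{1/2}\le\frac12\mathbb E\sup_{s\le t\wedge\tau}|\Delta_s|+C_R\,\mathbb E\int_0^{t\wedge\tau}|\Delta|\,ds.$$

It remains to compare the self-consistent fields. By (4) and (12), replacing $K_n$ and $K_{n'}$ by $K$ changes them by at most $C_R\Phi(1/n)$. By (3), discarding the particles of $f_0^{n'}-f_0^n\ge0$ changes $E^{n'}$ by at most $C_R\|f_0-f_0^n\|_1^{1/3}$. Let $\varepsilon_n\to0$ be the sum of these errors. What remains is

$$\iint\big|K(X^n(z)-X^n(z'))-K(X^{n'}(z)-X^{n'}(z'))\big|\,f_0^n(z)f_0^n(z')\,dz\,dz'.$$

Add and subtract $K(X^{n'}(z)-X^n(z'))$. Apply (4) in $z'$ to the first difference and in $z$ to the second. The double integral is then at most $C_R\int\Phi(|\Delta|)f_0^n\,dz$.

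Jensen's inequality and $r\le\Phi(r)$ now give

$$D(t)\le C_R\Big(\varepsilon_n+\int_0^t\Phi(D(s))\,ds\Big).$$

Since $\int_0^1dr/\Phi(r)=\infty$, Osgood's lemma proves the claim. ∎

### 3.5 Existence and Uniqueness

*Proof of Theorem 3.3.* By Proposition 3.5 and (12), for each $\varphi\in C_c^\infty$,

$$\sup_t|(f_t^n-f_t^{n'},\varphi)|\to0$$

in probability, uniformly in $n'>n$. Thus $(f^n)$ converges in probability in $C([0,T];\mathcal B)$ to an adapted process. The limit argument of Subsection 2.5 shows that this process is a weak solution.

Taking $n'=\infty$ shows that $(f^n)$ converges to any given weak solution, which proves uniqueness. The density is bounded by Lemma 3.4. ∎

## 4 Strong Solutions

### 4.1 Assumption Set 3

Define

$$\|h\|_{W_l^{j,p}}^p=\sum_{|\alpha|\le j}\int|\partial^\alpha h|^p\langle v\rangle^{lp}\,dz,$$

where derivatives are taken in both $x$ and $v$.

**Assumption 4.1.** For some integer $j\ge2$ and some $3<p<\infty$ and $l\ge3$, we have $f_0\in W_l^{j,p}$.

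### 4.2 Definitions and Results

**Definition 4.2.** A *strong solution* is a weak solution with $\sup_{t\le T}\|f_t\|_{W_l^{j,p}}<\infty$ almost surely.

For such a solution the Itô form of (1) holds in $L^p_{\rm loc}$.

**Theorem 4.3.** *Under Assumption Sets 1, 2 and 3, there is a unique strong solution of (1).*

### 4.3 The Higher Estimate

**Proposition 4.4.** *For each $R$, the variable $\sup_{t\le\tau_R^n}\|f_t^n\|_{W_l^{j,p}}$ is bounded in probability, uniformly in $n<\infty$.*

*Proof.* We omit the index $n$ and work up to $\tau_R$. For $1\le r\le j$, set

$$Y_t^r(z)=\big((\partial^\alpha f_t)(Z_t(z))\big)_{|\alpha|\le r},\qquad N_r(t)=\int|Y_t^r(z)|^p\langle v\rangle^{lp}\,dz.$$

These quantities are finite for fixed $n$, because the derivatives of the flow and its inverse are bounded on bounded velocity sets. Volume preservation and $\Theta\le R$ show that $N_r$ is comparable to $\|f\|_{W_l^{r,p}}^p$. Hölder's inequality in $v$ gives $\|\rho\|_{W^{r,p}}^p\le C_RN_r$.

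Split $K$ smoothly at radius $1$, and for the second estimate below also at a small radius to be optimised. Using $p>3$ and (12), we obtain

$$\|\nabla^rE\|_\infty\le C_R(1+N_r^{1/p}),\qquad\|\nabla E\|_\infty\le C_R\log(e+N_1).\tag{13}$$

Differentiating the equation and following the characteristics gives

$$dY^r=\mathcal AY^r\,dt+\sum_{i\ge1}\mathcal C_i(Z)Y^r\circ dW^i.$$

For smooth data this is the Itô–Wentzell formula. It extends to Sobolev data for almost every $z$, since $Y^r(z)$ is linear in the derivatives of $f_0^n$ at $z$.

The entries of $\mathcal A$ are linear combinations of derivatives of $(v,E+\sigma_0)$ of orders $1,\dots,r$. Those of $\mathcal C_i$ are formed in the same way from $\sigma_i$. The Itô correction is $\frac12\sum(\mathcal C_i^2+\sigma_i\cdot\nabla_v\mathcal C_i)Y^r$. Apart from the derivatives of $E$, all these coefficients are bounded by $C_R$ wherever $Y^r\ne0$, in both cases (a) and (b).

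The derivative $\nabla^rE$ multiplies only a first derivative of $f$. For $r\ge2$, by (13), it contributes at most

$$C_R(1+N_r^{1/p})N_1^{1/p}N_r^{1-1/p}$$

to the drift of $N_r$. Lower derivatives of $E$ are bounded by $C_R(1+N_{r-1}^{1/p})$. Apply Itô's formula to $|Y^r|^p$ and integrate in $z$:

$$dN_r\le C_R\,\Xi_r(1+N_r)\,dt+d\mathcal M,\qquad d[\mathcal M]\le C_RN_r^2\,dt.$$

Here $\mathcal M$ is a local martingale, $\Xi_1=\log(e+N_1)$, and $\Xi_r=1+N_{r-1}^{1/p}$ for $r\ge2$. By concavity of the logarithm,

$$\log(e+N_r(t))\le\log(e+N_r(0))+C_R\int_0^t\Xi_r\,ds+\widetilde{\mathcal M}_t,\qquad[\widetilde{\mathcal M}]\le C_RT.$$

The initial values are bounded uniformly in $n$. Grönwall's inequality gives the claim for $r=1$, and induction gives it for $r\le j$. ∎

*Proof of Theorem 4.3.* Proposition 4.4 and (12) show that $\sup_{t\le T}\|f_t^n\|_{W_l^{j,p}}$ is bounded in probability. This functional is lower semicontinuous on $C([0,T];\mathcal B)$. It is therefore almost surely finite for the limit constructed in Theorem 3.3. Uniqueness follows from that theorem. ∎

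## 5 Applications

### 5.1 The Deterministic System

Take $\mathbf e=\mathbf B=0$ and $e_0=0$. Theorems 2.4 and 3.3 give the following.

**Theorem 5.1.** *Let $B_0(t,x)$ be bounded and measurable. Let $f\ge0$ be any weak-\* continuous distributional solution of the magnetised Vlasov–Poisson system on $\mathbb R^3$ or $\mathbb T^3$, with*

$$\sup_{t\le T}\big(\|f_t\|_1+\|f_t\|_\infty+M_2(f_t)\big)<\infty.$$

*Then $\mathcal H(f_t)=\mathcal H(f_0)$ for all $t$. Every initially finite moment $M_k$, $k\ge2$, is bounded on $[0,T]$. Under Assumption Set 2, $f$ is the only solution in this class with datum $f_0$.*

### 5.2 Smooth Random Fields

For smooth data, Theorem 4.3 applies with every $j$. Since $T$ is arbitrary, uniqueness and the Sobolev embedding give the following.

**Theorem 5.2.** *Let $\mathbb D=\mathbb T^3$, let $\mathbf e,\mathbf B$ be smooth $\ell^2$-valued fields, and let $e_0,B_0$ be smooth. Suppose that $f_0\ge0$ is smooth and compactly supported. Then (1) has a unique solution on $[0,\infty)$, and it is almost surely smooth in $(x,v)$ at every time. If the magnetic fields are spatially uniform, compact support may be replaced by rapid decay of $f_0$ and its derivatives.*

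## 6 Appendix

### 6.1 The Impulse Estimate

Let $\mu$ be a measure of mass at most one on a set of particles. Each particle $a$ has a continuous path $(X_t(a),V_t(a))$ in $\mathbb D\times\mathbb R^3$, measurable in $a$, with $\dot X=V$. Define

$$P(a,a')=\int_0^T\frac{dt}{|X_t(a)-X_t(a')|^2},\qquad\mathcal E_t(a)=\int\frac{d\mu(a')}{|X_t(a)-X_t(a')|^2},$$

$$J(a)=\int_0^T\mathcal E_t(a)\,dt=\int P(a,a')\,d\mu(a'),\qquad Q=\langle V_0\rangle+J.$$

We call $J$ the impulse. Note that $P$ is symmetric.

**Proposition 6.1.** *Suppose that the following hold for some $A\ge1$.*

1. *For each $t$, the law of $(X_t,V_t)$ has density at most $A$, and $\int|V_t|^2d\mu\le A$.*
2. *For almost every particle, $\sup_t\langle V_t\rangle\le AQ$.*
3. *For almost every particle and every interval $I=[s,t]$, with $\mathcal V_I=\sup_I\langle V\rangle$,*

$$|V_t-V_s|\le A\Big(\int_I\mathcal E_r\,dr+\mathcal V_I|I|^{1/3}+\mathcal V_I^2|I|\Big).$$

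*Then, for every $k\ge2$ with $\int|V_0|^kd\mu<\infty$, we have $\int Q^kd\mu\le C$. The constant depends only on $A$, $T$, $k$ and an upper bound for $\int|V_0|^kd\mu$.*

*Proof.* Throughout, $N,N',\lambda\ge1$ are powers of two.

**Step 1: a first moment.** Let $\rho_t$ be the density of $X_t$. By Hölder's inequality, (2) and (3),

$$\int J^{3/2}d\mu\le C\int_0^T\!\!\int\rho_t\,\mathcal E[\rho_t]^{3/2}dx\,dt\le C\int_0^T\|\rho_t\|_{5/3}\|\mathcal E[\rho_t]\|_{15/4}^{3/2}\,dt\le C.$$

Therefore

$$\int Q^{3/2}d\mu\le C.\tag{14}$$

In particular $Q$ is finite almost everywhere. We discard the particles for which this or a hypothesis fails.

**Step 2: the duration of encounters.** Fix particles $a,a^*$ with $Q(a)\le N$. Write

$$Q^*=Q(a^*),\qquad w=V(a)-V(a^*),\qquad d=|X(a)-X(a^*)|.$$

We claim that, for $1\le\lambda\le N$ and $r>0$,

$$\big|\{t:\ d_t\le r,\ |w_t|\ge\lambda\}\big|\le Cr\,\Gamma_\lambda,\qquad\Gamma_\lambda=\frac{Q^*+N^2}{\lambda^2}+\frac{N^3}{\lambda^4}.\tag{15}$$

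Cover $\{|w|\ge\lambda\}$ by successive intervals as follows. Start an interval at the first available time $s$ with $\ell:=|w_s|\ge\lambda$. End it when $|w_t-w_s|$ first equals $\ell/2$, or at $T$ if this never happens. Uniform continuity of $w$ shows that finitely many intervals suffice.

On such an interval $I$, the relative position advances in the direction of $w_s$ with speed at least $\ell/2$. It therefore spends time at most $4r/\ell$ in any Euclidean ball of radius $r$.

On the torus, the lifted relative path has length at most $2\ell|I|$. It meets at most $C(1+\ell|I|)$ balls of radius $r\le1$ centred at lattice points. The case $r>1$ is trivial there. On either domain we obtain

$$|\{t\in I:d_t\le r\}|\le Cr(\ell^{-1}+|I|).\tag{16}$$

On $I$, both particles have speed at most $C(N+\ell)$, by hypothesis 2 and $|w|\le3\ell/2$. Put $\kappa_I=\int_I(\mathcal E_t(a)+\mathcal E_t(a^*))\,dt$. Unless $I$ is the last interval, hypothesis 3 gives

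$$\ell\le C\big(\kappa_I+(N+\ell)|I|^{1/3}+(N+\ell)^2|I|\big).$$

Since $(N+\ell)/\ell\le2N/\lambda$, at least one of the following holds:

$$1\le C\kappa_I/\ell,\qquad1\le C(N/\lambda)^3|I|,\qquad1\le C\ell(N/\lambda)^2|I|.$$

In every case,

$$\ell^{-1}\le C\big(\lambda^{-2}\kappa_I+(N^3\lambda^{-4}+N^2\lambda^{-2})|I|\big).$$

For the last interval, use $\ell^{-1}\le\lambda^{-1}$. We have $\sum_I\kappa_I\le N+Q^*$ and $\sum_I|I|\le T$. Summing (16) proves (15).

**Step 3: the impulse exerted by a population.** Let $S\subset\{Q\le N\}$ be measurable. We claim that, for every $a^*$,

$$\int_SP(a^*,a)\,d\mu(a)\le C\mu(S)^{1/3}+C\mu(S)^{1/2}(NQ^*+N^3)^{1/2}.\tag{17}$$

Divide the pairs $(t,a)\in[0,T]\times S$ into classes according to the relative speed:

- $|w|<1$;
- $\lambda\le|w|<2\lambda$, for each $1\le\lambda<N$;
- $|w|\ge N$, to which we assign $\lambda=N$.

At each time the first class has spatial density at most $C$ and mass at most $\mu(S)$. By (3) it contributes at most $C\mu(S)^{1/3}$.

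In the class labelled $\lambda$, the velocity $V_t(a)$ lies at each time in a ball of radius $C\lambda$. For $\lambda=N$ this follows from hypothesis 2. By the phase-space density bound, the part of this class with $d\le r_0$ contributes at most $Cr_0\lambda^3$.

For the part with $d>r_0$, (15) gives, for each $a\in S$,

$$\int_0^T\frac{\mathbf 1_{\{d>r_0,\ |w|\ge\lambda\}}}{d^2}\,dt\le\int_{r_0}^\infty\frac2{r^3}\,Cr\Gamma_\lambda\,dr\le\frac{C\Gamma_\lambda}{r_0}.$$

Optimising in $r_0$, the whole class contributes at most

$$C\big(\mu(S)\lambda^3\Gamma_\lambda\big)^{1/2}=C\mu(S)^{1/2}\big(\lambda Q^*+\lambda N^2+N^3/\lambda\big)^{1/2}.$$

The sums over $\lambda$ are geometric, and (17) follows.

**Step 4: the effect of particles with smaller $Q$.** By (14), the set $\{N'/2<Q\le N'\}$ has mass at most $CN'^{-3/2}$. Apply (17) to these sets. If $Q^*\le N$, then

$$\int_{\{Q\le N\}}P(a^*,a)\,d\mu(a)\le C\sum_{N'\le N}\big(N'^{-1/2}+N^{1/2}N'^{-1/4}+N'^{3/4}\big)\le CN^{3/4}.\tag{18}$$

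**Step 5: reversing the roles.** Suppose that $\int Q^sd\mu\le C$ for some $s\ge3/2$. Let

$$S_N=\{N/2<Q\le N,\ J\ge Q/2\},\qquad m_N=\mu(S_N).$$

Split the impulse received by $S_N$ according to whether its source has $Q\le N$ or $Q>N$. Use (18) for the first part and the symmetry of $P$ for the second:

$$\frac N4m_N\le\int_{S_N}J\,d\mu\le CN^{3/4}m_N+\int_{\{Q^*>N\}}\int_{S_N}P(a^*,a)\,d\mu(a)\,d\mu(a^*).$$

For $N$ above a constant, the first term on the right is absorbed.

Bound the inner integral by (17). Chebyshev's inequality gives $\mu(Q>N)\le CN^{-s}$ and $\int_{\{Q>N\}}Q^{1/2}d\mu\le CN^{1/2-s}$. Hence

$$Nm_N\le CN^{-s}\big(m_N^{1/3}+N^{3/2}m_N^{1/2}\big).$$

As $s\ge3/2$, it follows that

$$m_N\le C\big(N^{-3(s+1)/2}+N^{1-2s}\big)\le CN^{-s-1/2}.$$

The same bound is trivial for the remaining small $N$. Summing over $N$,

$$\int_{\{J\ge Q/2\}}Q^{s+1/4}\,d\mu\le C.$$

Outside this set, $Q\le2\langle V_0\rangle$. We have therefore improved the exponent from $s$ to $\min(k,s+\frac14)$. Starting from (14), finitely many repetitions reach $k$. ∎

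### 6.2 Useful Results from the Literature

**Lemma 6.2** (Superposition principle [2]). *Let $g_t$ be a vaguely continuous family of nonnegative measures on Euclidean space, with bounded mass. Suppose that $\partial_tg+\operatorname{div}(\mathbf wg)=0$ for a Borel field with $\int_0^T\int|\mathbf w|\,dg_t\,dt<\infty$. Then there is a measure on absolutely continuous integral curves of $\mathbf w$ whose marginal at each time $t$ is $g_t$.*

The periodic case follows by embedding $\mathbb T^3$ in $\mathbb R^6$.

**Lemma 6.3** (DiPerna–Lions [9]). *Let $\mathbf w\in L^1_tW^{1,1}_{\rm loc}$ be divergence-free. Every bounded weakly continuous solution $g$ of the continuity equation is renormalised. In particular, if $g\in L^\infty_tL^1$ and $\mathbf w$ is bounded on its support, then $\|g_t\|_\infty\le\|g_0\|_\infty$.*

**Lemma 6.4** ([8, Lemma 2.1]). *Let $W^{(n)}$ be sequences of Brownian motions for filtrations $\mathcal F^n$, and let $h^n$ be $\mathcal F^n$-predictable. Let $W,h$ satisfy the same conditions for a filtration $\mathcal F$. Suppose that, in probability, each component of $W^{(n)}$ converges uniformly to that of $W$, and $h^n\to h$ in $L^2(0,T;\ell^2)$. Then $\int_0^\cdot h^n\,dW^{(n)}\to\int_0^\cdot h\,dW$ in probability in $L^2(0,T)$.*

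This gives (9) for almost every time, and continuity extends it to all times.
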